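# Tight adaptivity gaps and single-sample prophet inequalities for subadditive objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the worst-case adaptivity gap of stochastic probing with $n$ independent variables and a subadditive objective is $\Theta(\log^2 n/\log\log n)$. The best previous upper bound was $O(\log^3 n/\log\log n)$, for Bernoulli variables only. The same argument gives an $O(\log^2 n/\log\log n)$ prophet inequality for subadditive objectives under arbitrary downward-closed constraints, using one sample from each distribution. This ratio is optimal even for additive objectives and known distributions. Both upper bounds follow from a partition theorem that does not involve the objective: any set chosen adaptively and in hindsight splits into a small remainder and a few pieces, each distributed exactly as the output of a non-adaptive online algorithm.

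## 1. Introduction

### 1.1 The two problems

There are $n\ge16$ elements. Element $i$ has a random type $X_i$ in a countable set. The types are independent, with joint law $\mu=\bigotimes_i\mu_i$.

An *item* is a pair $(i,a)$ of an element and a type. A *configuration* is a set of items with at most one item per element. We identify a type vector $x$ with its $n$ items, and write $x_P=\{(i,x_i):i\in P\}$.

We are given a nonempty downward-closed family $\mathcal F$ of *feasible* configurations, each of size at most $r$, where $1\le r\le n$. We are also given an objective $f:\mathcal F\to[0,\infty)$ with $f(\emptyset)=0$ that is *subadditive*:
$$f(S\cup T)\le f(S)+f(T)\qquad\text{for disjoint }S,T\text{ with }S\cup T\in\mathcal F .$$
Monotonicity is not required. Put
$$\mathrm{OPT}(S)=\max\{f(T):T\subseteq S,\ T\in\mathcal F\},\qquad v(z)=\mathrm{OPT}(\{z\}).$$
The function $\mathrm{OPT}$ is monotone and subadditive.

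**Stochastic probing.** A prefix-closed family of sequences specifies which elements may be probed. Probing an element reveals its type, and probing the set $P$ earns $\mathrm{OPT}(X_P)$. Let $\mathrm{ADAP}$ be the supremum of the expected reward over decision trees. Let $\mathrm{NA}$ be the best expected reward of a fixed sequence. The *adaptivity gap* is $\mathrm{ADAP}/\mathrm{NA}$. The model of [GNS, LLZ] is the case where $f$ is monotone, $r$ bounds the number of probes, and all configurations of size at most $r$ are feasible.

**Prophet inequality.** The items of $X$ arrive one at a time. An algorithm accepts or rejects each item irrevocably and keeps its accepted set $A$ feasible. It is $c$-competitive if $c\,\mathbb E f(A)\ge\mathbb E\,\mathrm{OPT}(X)$.

The order is not known in advance. An *online adversary* chooses each next element knowing $\mu$, the algorithm, the earlier items and the decisions on them. It does not see future types, or the algorithm's samples and coins.

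### 1.2 Previous work

Gupta, Nagarajan and Singla [GNS] conjectured that the adaptivity gap is polylogarithmic for all subadditive objectives. Kesselheim, Molinaro and Singla [KMS] made the same conjecture for monotone norms. Li, Liu and Zhang [LLZ] proved both. Their bound is $O(\log r\log n/\log\log n)$ for norms and for XOS functions (maxima of additive functions). It is larger by a factor $\log n$ for subadditive functions of Bernoulli variables. Rubinstein and Singla [RS26] proved a lower bound $\tilde\Omega(\log^2n)$ for XOS functions, where the tilde hides powers of $\log\log n$.

For prophet inequalities with additive objectives, Rubinstein [R] proved the ratio $O(\log n\log r)$. His secretary algorithm also yields sample-based guarantees through [AKW], as noted in [RS26]. After the nearly matching lower bound of [RS26], Zhang [Z] showed that the optimal ratio with known distributions is $\Theta(\log^2n/\log\log n)$. For monotone subadditive objectives, Rubinstein and Singla [RS17] proved $O(\log n\log^2r)$.

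Both subadditive bounds lose a logarithm by approximating $f$ with an XOS function. That approximation cannot be improved [BR]. Its loss has been avoided in combinatorial auctions [F, CC, CD], but to our knowledge not under general constraints.

### 1.3 Results

Throughout, let
$$\kappa=\frac{\ln n}{\ln\ln n},\qquad \Lambda=\kappa\ln\Big(1+\frac r\kappa\Big).$$

**Theorem 1.** Every stochastic probing instance with a subadditive objective satisfies $\mathrm{ADAP}\le5(\Lambda+1)\,\mathrm{NA}$.

**Theorem 2.** For every $\mathcal F$ and subadditive $f$ there is a randomized online algorithm that is $(14\Lambda+18)$-competitive for every $\mu$ and every online adversary. Its only information about $\mu$ is one independent sample from each $\mu_i$.

**Theorem 3.** Both bounds are tight up to an absolute constant, for all $n$ and $r$. There is an instance with Bernoulli variables and additive $f$ whose adaptivity gap is $\Omega(\Lambda)$. On the same instance, in a fixed known order, every online algorithm has ratio $\Omega(\Lambda)$ even if it knows $\mu$.

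The prophet half of Theorem 3 for $r=n$ is due to Zhang [Z]. Writing $\Lambda_n=\log^2n/\log\log n$, the case $r=n$ reads as follows.

| Problem | Previously | This paper |
|---|---|---|
| Adaptivity gap, subadditive | $O(\Lambda_n\log n)$, Bernoulli only [LLZ] | $\Theta(\Lambda_n)$, any number of types |
| Adaptivity gap, XOS or norms | $\tilde\Omega(\log^2n)$ [RS26], $O(\Lambda_n)$ [LLZ] | $\Theta(\Lambda_n)$ |
| Prophet, subadditive | $O(\log^3n)$ [RS17] | $\Theta(\Lambda_n)$ with one sample |
| Prophet, additive | $\Theta(\Lambda_n)$ with known $\mu$ [Z] | $\Theta(\Lambda_n)$ with one sample |

We also obtain a quadratic bound against an adversary who sees the future.

**Theorem 4.** Suppose the type sets are finite and $\mu$ is known. There is a downward-closed $\mathcal H\subseteq\mathcal F$ such that the greedy algorithm, which accepts an item whenever its set stays in $\mathcal H$, is $O(\log n\log 2r)$-competitive. This holds even if the order is chosen with full knowledge of $X$.

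Theorems 1 and 2 extend, with a further factor 2, to arbitrary nonnegative real variables, constraints on the elements, and monotone subadditive functions on $\mathbb R_+^n$, such as norms. To see this, round each positive value down to a power of two. This changes the objective by a factor of at most 2. Given the rounded values, the discarded information acts as independent randomness for the prober or adversary.

### 1.4 Method and credit

We never approximate $f$. Instead we cut the optimal set into pieces whose *laws* an online algorithm can reproduce exactly. Subadditivity is used only to add up the pieces. Probing becomes an online problem by reversing time: run the decision tree on an independent sample, then traverse its path backwards.

Several ingredients have precedents.

- Running the tree on an independent sample is the standard non-adaptive strategy [GNS].
- Scanning a path from leaf to root and taking a union bound over the selected items is the central idea of [LLZ]. A related union bound appears in [R]. We borrow the word "container" from [BMS, ST].
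- Treating subadditive functions through equalities in distribution is in the spirit of [F, CC].
- Law-preserving replacement of samples by real values is used in [A+]. Minimax combined with posterior matching is used in [KMPS].
- The lower bound uses the layered spine construction of [RS26] and a code sensitive to the first divergence, as in [Z].

## 2. The partition theorem

Let $Y$ and $X$ be independent draws from $\mu$. A *gambler* is shown the sample $Y$. It then sees the items of $X$ one at a time and accepts or rejects each irrevocably, possibly at random. The order is set by a *scheduler* of one of two kinds.

- An **adversarial** scheduler chooses the next element as a deterministic function of the earlier items of $X$ and the decisions on them.
- A **backward** scheduler is given by a decision tree that queries all $n$ elements. If the tree queries $e_1,\dots,e_n$ when run on $Y$, the arrival order is $e_n,\dots,e_1$.

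An *environment* is a product law $\mu$ together with a scheduler. A *prior* is a finitely supported distribution on environments. A gambler may depend on the prior, but is not told which environment was drawn. All laws in this section are averaged over the prior unless stated otherwise.

**Theorem 5 (partition theorem).** Fix a prior and put $L=\lceil3\Lambda\rceil$. Let $(\hat Y,W)$ be a random pair such that $\hat Y$ has the law of $Y$, $W\subseteq\hat Y$, and $|W|\le r$. Using extra randomness, one can partition
$$W=G_1\sqcup\dots\sqcup G_L\sqcup Z,\qquad\mathbb E|Z|\le\Lambda+1,$$
so that for each $j$ there is a gambler with the following properties.

(a) Its accepted set has exactly the law of $G_j$.

(b) When the elements still to arrive have sample values $y_R$, it accepts an item $(i,a)$ only if $\Pr[(i,a)\in W,\ \hat Y_R=y_R]>0$.

The main step is to extract one piece.

**Lemma 6.** In the setting of Theorem 5 there are a random subset $G\subseteq W$ and a gambler satisfying (a) for $G$ and (b), such that
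$$\mathbb E|W|\le3\kappa\,\mathbb E|G|+1 .$$

*Proof.* We build two experiments together, one step at a time.

**The real experiment.** Draw an environment, then $Y$ and $X$. Let $i_t$ be the $t$-th element to arrive and let $R_t=[n]\setminus\{i_1,\dots,i_t\}$. Let $A_t$ be the accepted set after $t$ steps. Define the *state* after step $t$ and the *view* at step $t$ by
$$\sigma_t=(Y_{R_t},A_t),\qquad s_t=(i_t,\ Y_{R_t},\ A_{t-1}).$$
The view omits the sample value of the current element. The gambler accepts $(i_t,X_{i_t})$ with probability $\alpha(s_t,X_{i_t})$, where $\alpha$ is defined below.

**The ideal experiment.** Draw $(\hat Y,W)$, and start with $B_0=\emptyset$ and $\hat R_0=[n]$. The state after step $t$ is $\hat\sigma_t=(\hat Y_{\hat R_t},B_t)$.

At step $t$, take the conditional law of $i_t$ given $\sigma_{t-1}$ in the real experiment. Evaluate it at $\hat\sigma_{t-1}$ and draw $\hat\imath_t$ from it with fresh randomness. Put
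$$\hat R_t=\hat R_{t-1}\setminus\{\hat\imath_t\},\qquad\hat s_t=(\hat\imath_t,\ \hat Y_{\hat R_t},\ B_{t-1}).$$
If $(\hat\imath_t,\hat Y_{\hat\imath_t})\in W$, add this item to $B$ with probability $\beta(\hat s_t,\hat Y_{\hat\imath_t})$.

**Matching the experiments.** We choose $\alpha$ and $\beta$ by induction on $t$ so that
$$\sigma_t\text{ and }\hat\sigma_t\text{ have the same law.}\tag{1}$$
This holds for $t=0$. Suppose it holds for $t-1$. Then $\hat\imath_t$ is well defined, and
$$(\sigma_{t-1},i_t)\text{ and }(\hat\sigma_{t-1},\hat\imath_t)\text{ have the same law.}\tag{2}$$
In particular $s_t$ and $\hat s_t$ have the same law. For a view $s$ of positive probability with current element $i$, put
$$p_s(a)=\Pr[X_i=a\mid s_t=s],\qquad q_s(a)=\Pr[(i,a)\in W\mid\hat s_t=s].$$
These numbers depend only on the rules for earlier steps. Define the *container*
$$C(s)=\{a:q_s(a)>p_s(a)\},$$
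and set
$$\big(\alpha(s,a),\beta(s,a)\big)=\begin{cases}\big(1,\ p_s(a)/q_s(a)\big)&\text{if }a\in C(s),\\ \big(q_s(a)/p_s(a),\ 1\big)&\text{if }a\notin C(s),\end{cases}$$
where $0/0=0$. For views of probability zero, put $C(s)=\emptyset$ and $\alpha=0$.

In both experiments, given the view $s$, the item $(i,a)$ is added with probability $\min\{p_s(a),q_s(a)\}$. The view and the added item, if any, determine the next state. So (1) holds for $t$.

Put $G=B_n$. Then (1) at $t=n$ gives (a). Property (b) holds because $\alpha(s,a)>0$ implies $q_s(a)>0$.

**The size of $G$.** Let $m=\mathbb E|G|=\mathbb E|A_n|$. In the real experiment define
$$N=\sum_{t=1}^n\mathbf 1[Y_{i_t}\in C(s_t)],\qquad M=\sum_{t=1}^n\mu_{i_t}(C(s_t)),$$
where $\mu$ belongs to the environment that was drawn.

In the ideal experiment, an item of $W$ is left out of $G$ only if its type lies in the current container. The event $Y_{i_t}\in C(s_t)$ is determined by $(\sigma_{t-1},i_t)$. Hence (2) gives
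$$\mathbb E|W\setminus G|\le\mathbb EN.\tag{3}$$

Next, condition on the environment, on $Y$, and on the first $t-1$ real steps. Then $i_t$ and $s_t$ are fixed, and $X_{i_t}$ has law $\mu_{i_t}$. The gambler accepts every item whose type is in the container. Therefore
$$\mathbb EM\le m.\tag{4}$$

Finally, we claim that for every $\lambda>0$,
$$\lambda\,\mathbb EN\le(e^\lambda-1)\,\mathbb EM+m\ln n+1.\tag{5}$$
Condition on the environment and on $X=x$. The sample $Y$ still has the product law $\mu$. For a fixed $I\subseteq[n]$, consider the hypothetical run in which exactly the elements of $I$ are accepted. Let $N^I$ and $M^I$ be the values of $N$ and $M$ in that run. They are functions of $Y$.

Reveal $Y$ in the reverse of that run's arrival order, so that $Y_{R_t}$ is revealed before $Y_{i_t}$. For an adversarial scheduler, the whole order is fixed by $x$ and $I$. For a backward scheduler, $i_t$ is the query that the tree makes after seeing $Y_{R_t}$. In either case the view
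$$s_t=\big(i_t,\ Y_{R_t},\ x_{I\setminus(R_t\cup\{i_t\})}\big)$$
is known before $Y_{i_t}$ is revealed, and $Y_{i_t}$ has conditional law $\mu_{i_t}$.

An indicator $\xi$ with mean $c$ satisfies $\mathbb Ee^{\lambda\xi}\le e^{(e^\lambda-1)c}$. Applying this at each revelation gives
$$\mathbb E_Y\exp\big(\lambda N^I-(e^\lambda-1)M^I\big)\le1 .$$
The actual run equals the hypothetical run in which $I$ is the set of elements of $A_n$. Bounding that one term by the sum over all $I$,
$$\mathbb E\exp\big(\lambda N-(e^\lambda-1)M-|A_n|\ln n\big)\le\sum_{I\subseteq[n]}n^{-|I|}\le e .$$
Jensen's inequality gives (5).

Take $\lambda=\ln\ln n\ge1$. Then (3), (4) and (5) give $\mathbb E|W\setminus G|\le2\kappa m+1$. Since $\kappa\ge1$, the lemma follows. ∎

*Proof of Theorem 5.* Put $W_0=W$. Obtain $G_j$ by applying Lemma 6 to $(\hat Y,W_{j-1})$, and put $W_j=W_{j-1}\setminus G_j$. Property (b) for $W_{j-1}$ implies (b) for $W$. The lemma gives
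$$\mathbb E|W_j|-1\le\Big(1-\frac1{3\kappa}\Big)\big(\mathbb E|W_{j-1}|-1\big).$$
So $Z=W_L$ satisfies
$$\mathbb E|Z|\le1+re^{-L/(3\kappa)}\le1+\frac r{1+r/\kappa}\le1+\Lambda,$$
where the last step uses $u/(1+u)\le\ln(1+u)$. ∎

## 3. The adaptivity gap

We handle the remainder $Z$ with a standard estimate.

**Lemma 7.** Let $V_i\ge0$ be finitely many independent variables with $\mathbb E\max_iV_i\le\rho<\infty$. Then $\sum_i\mathbb E\big[V_i\mathbf 1[V_i>2\rho]\big]\le2\rho$.

*Proof.* By Markov's inequality, all the $V_j$ are at most $2\rho$ with probability at least $1/2$. Now take expectations in
$$\max_iV_i\ \ge\ \sum_iV_i\,\mathbf 1[V_i>2\rho]\ \mathbf 1[V_j\le2\rho\text{ for all }j\ne i]$$
and use independence. ∎

*Proof of Theorem 1.* Assume $\mathrm{NA}<\infty$. Fix a decision tree that obeys the probing constraint, and let $P(y)$ be the set it probes on input $y$. Extend the tree at each leaf so that it queries the remaining elements in increasing order.

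Take the prior concentrated on $\mu$ and the backward scheduler of the extended tree. Let $W$ be an optimal feasible subset of $\hat Y_{P(\hat Y)}$. Then $\mathbb Ef(W)$ is the value of the original tree. Apply Theorem 5.

*The pieces.* When element $i$ arrives, the sample values $Y_R$ of the later elements are exactly the answers that lead the extended tree to query $i$. They therefore determine whether $i\in P(Y)$. If $i\notin P(Y)$, then $i\notin P(\hat Y)$ whenever $\hat Y_R=Y_R$, and by (b) every gambler rejects $i$.

So the $j$-th gambler accepts a subset of $X_{P(Y)}$. By (a), this subset is almost surely feasible. Since $P(Y)$ is independent of $X$,
$$\mathbb Ef(G_j)\le\mathbb E\,\mathrm{OPT}(X_{P(Y)})\le\mathrm{NA}.$$

*The remainder.* Put $V_i=v(i,\hat Y_i)$ and $b_i=\mathbb E\big[V_i\mathbf 1[V_i>2\,\mathrm{NA}]\big]$. Every fixed allowed set $P$ has $\mathbb E\max_{i\in P}V_i\le\mathrm{NA}$. So $\sum_{i\in P}b_i\le2\,\mathrm{NA}$ by Lemma 7. The event $i\in P(\hat Y)$ is independent of $\hat Y_i$. Hence
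$$\mathbb Ef(Z)\le\mathbb E\sum_{z\in Z}v(z)\le2\,\mathrm{NA}\cdot\mathbb E|Z|+\mathbb E\sum_{i\in P(\hat Y)}b_i\le(2\Lambda+4)\,\mathrm{NA}.$$

By subadditivity, $\mathbb Ef(W)\le(L+2\Lambda+4)\,\mathrm{NA}\le(5\Lambda+5)\,\mathrm{NA}$. ∎

## 4. The single-sample prophet inequality

A randomized online adversary is a mixture of adversarial schedulers, so it suffices to consider the latter. We first remove the prior when single items have bounded value.

**Lemma 8.** Suppose $v(z)\le\tau$ for all items $z$. There is one gambler, whose accepted set $A$ is always feasible, such that every environment with an adversarial scheduler satisfies
$$L\cdot\mathbb Ef(A)+(\Lambda+1)\tau-\mathbb E\,\mathrm{OPT}(Y)\ \ge\ 0.\tag{6}$$

*Proof.* Fix a prior on such environments. Apply Theorem 5 with $W$ an optimal feasible subset of $\hat Y$. Then
$$\mathbb E\,\mathrm{OPT}(Y)\le\sum_{j=1}^L\mathbb Ef(G_j)+(\Lambda+1)\tau .$$
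So one of the $L$ gamblers satisfies (6) on average over the prior. By (a), its output is almost surely feasible. We may therefore forbid infeasible acceptances without changing its behaviour under the prior.

It remains to exchange the quantifiers. A gambler assigns an acceptance probability to each of countably many histories, and we require this probability to be zero when acceptance is infeasible. These gamblers form a compact space in the product topology.

For an environment $\theta$, let $u_\theta$ be the left side of (6) as a function of the gambler. It is continuous by dominated convergence, because $f\le r\tau$. A random choice among finitely many gamblers can be simulated by a single gambler, which conditions the random index on the history.

Thus, for any environments $\theta_1,\dots,\theta_d$, the attainable vectors $(u_{\theta_1},\dots,u_{\theta_d})$ form a compact convex set. If this set missed the nonnegative orthant, a separating hyperplane would give a prior under which every gambler violates (6) on average. The first paragraph rules this out.

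So the closed sets $\{u_\theta\ge0\}$ have the finite intersection property. By compactness they have a common point. ∎

*Proof of Theorem 2.* Let $V^*=\max_iv(i,Y_i)$. We combine two algorithms, with expected values $\mathrm{ALG}_1$ and $\mathrm{ALG}_2$.

**Algorithm 1.** Choose a uniformly random subset $J\subseteq[n]$. Put $\tau=\max_{i\notin J}v(i,Y_i)$, with $\tau=0$ if $J=[n]$. Restrict $\mathcal F$ to the items $(i,a)$ with $i\in J$ and $v(i,a)\le\tau$, and let $\mathrm{OPT}'$ be the restricted optimum. Treat every element outside $J$ as a dummy with a single type. Run the gambler of Lemma 8 for this restricted instance.

Condition on $J$ and on the coordinates of $X$ and $Y$ outside $J$. Then $\tau$ is fixed, and $X_J$ and $Y_J$ are still independent draws from their product law. The adversary induces an adversarial scheduler. Lemma 8 and the bound $\tau\le V^*$ give
$$\mathbb E\,\mathrm{OPT}'(Y_J)\le L\cdot\mathrm{ALG}_1+(\Lambda+1)\,\mathbb EV^* .$$

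Let $D$ be the number of items of $Y$ with $v>\tau$. Then $\mathrm{OPT}(Y_J)\le\mathrm{OPT}'(Y_J)+DV^*$. Given $Y$, sort the elements by decreasing $v$. The event $D\ge k$ requires the first $k$ elements to lie in $J$, so $\mathbb E[D\mid Y]\le1$.

Also $\mathbb E[\mathrm{OPT}(Y_J)\mid Y]\ge\mathrm{OPT}(Y)/2$, by subadditivity and the symmetry between $J$ and its complement. Therefore
$$\mathbb E\,\mathrm{OPT}(Y)\le2L\cdot\mathrm{ALG}_1+2(\Lambda+2)\,\mathbb EV^*.\tag{7}$$

**Algorithm 2** is the single-item rule of [RWW]. Rank the $2n$ real and sample items by $v$, breaking ties with independent uniform tags. Accept only the first real item that outranks all samples, provided it is feasible.

Condition on the $n$ unordered pairs of tagged draws. With probability at least $1/4$, the top item is real and the second is a sample. The algorithm then earns the top value, whatever the order. Hence $\mathrm{ALG}_2\ge\mathbb EV^*/4$.

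By (7),
$$\mathbb E\,\mathrm{OPT}(X)\le2L\cdot\mathrm{ALG}_1+8(\Lambda+2)\,\mathrm{ALG}_2 .$$
Run the two algorithms with probabilities proportional to these coefficients. The ratio is at most $2L+8\Lambda+16\le14\Lambda+18$. ∎

## 5. The lower bound

We prove Theorem 3. Fix integers $k,T\ge1$, and put $w=2kT$ and $h=\lceil\log_2T\rceil$. We build an instance in which both ratios are at least $kT/6$.

### 5.1 Messages and labels

There are $T$ layers $j=0,\dots,T-1$. Layer $j$ has $4^j$ *chains* $(j,c)$. A *message* $u$ assigns a word $u_{j,c}\in[w]^k$ to every chain. Write $u_{\le j}$ for its restriction to layers $0,\dots,j$.

Put $\varepsilon_d=2^{-\min(d,h)}$, and note that $\sum_{d=1}^{T-1}\varepsilon_d\le2$.

**Lemma 9.** One can give each chain a label $\ell_{j,c}(u)$, from a set of size at most $w^{2k}2^{3h^2}$, with two properties.

1. The labels in layer $j$ depend only on the layers of $u$ below $j$.
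2. If $u_{\le i}\ne u'_{\le i}$ and $j>i$, then the labels of $u$ and $u'$ agree on at most $\varepsilon_{j-i}4^j$ chains of layer $j$.

*Proof.* For $1\le d\le\min(j,h)$, put
$$a=4^j2^{-d},\qquad Q_d=\big\lceil e\,2^dw^{2k/2^d}\big\rceil\le2^{d+2}w^{2k/2^d}.$$
There are at most $K:=w^{2k4^{j-d}}$ restrictions $u_{\le j-d}$. The fraction of words in $[Q_d]^{4^j}$ that agree with a given word in at least $a$ places is at most
$$\binom{4^j}{a}Q_d^{-a}\le\Big(\frac{e2^d}{Q_d}\Big)^a\le\frac1K .$$
So we can greedily assign a codeword $\phi_{j,d}(u_{\le j-d})\in[Q_d]^{4^j}$ to each restriction, with any two agreeing in fewer than $a$ places.

Let $\ell_{j,c}(u)$ list the $c$-th symbols of these codewords, over all $d$. The number of labels is at most $\prod_{d=1}^hQ_d\le w^{2k}2^{3h^2}$. Property 1 is clear. Property 2 follows from the code with $d=\min(j-i,h)$. ∎

### 5.2 The instance

The elements are the tuples $(j,c,\ell,\pi)$, where $(j,c)$ is a chain, $\ell$ is a label, and $\pi$ is a nonempty word over $[w]$ of length at most $k$. There are at most $4^Tw^{3k}2^{3h^2}$ of them.

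Each element is active independently with probability $1/w$. An element of layer $j$ has weight $4^{-j}$. The objective $f$ is the total weight of the selected active elements.

The *spine* of a message $u$ is
$$S(u)=\{(j,c,\ell_{j,c}(u),\pi):(j,c)\text{ a chain},\ \pi\text{ a nonempty prefix of }u_{j,c}\}.$$
It has $k(4^T-1)/3$ elements and total weight $kT$. A set is feasible if its elements lie in one spine.

Let $P(u)$ consist of the elements obtained from members of $S(u)$ by replacing the last letter of $\pi$ with any letter. A probing sequence is allowed if it stays inside one $P(u)$.

**Adaptive value.** Build $u$ in increasing order of layers, and each word one letter at a time. The current label is already determined. Probe the $w$ one-letter extensions of the current prefix, and continue with an active one if there is one, or an arbitrary one otherwise.

All probes lie in $P(u)$ for the final message $u$. Each step finds an active element with probability at least $1-1/e$. Hence
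$$\mathbb E\,\mathrm{OPT}(X)\ge\mathrm{ADAP}\ge(1-1/e)\,kT.\tag{8}$$

**Non-adaptive value.** Fix $u$. Let $u'\ne u$, and let $i$ be the first layer in which they differ.

A chain contains at most one element of $(S(u')\cap P(u))\setminus S(u)$, because the word $\pi$ of such an element must end at the first letter where $u_{j,c}$ and $u'_{j,c}$ differ. The chain contains one only if these two words differ and the two labels agree. By Lemma 9, all such elements together have weight at most
$$1+\sum_{j>i}\varepsilon_{j-i}\le3 .$$
So $\mathrm{OPT}(X_{P(u)})$ is at most 3 plus the active weight of $S(u)$. Therefore $\mathrm{NA}\le3+kT/w=7/2$.

**Online value.** Present the layers in decreasing order. Within a layer, present the elements by decreasing length of $\pi$.

Call an arriving element *forced* if it belongs to every spine that contains the elements accepted so far. All forced elements lie in one spine, namely any spine containing the final accepted set. Whether an element is forced is determined before its type is seen. So the expected active weight of the forced elements is at most $kT/w=1/2$.

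In each chain, only the first accepted element can be unforced. Indeed, every later one has the same label and a prefix of the first one's word.

Suppose some accepted element is unforced. Choose one, $z$, in the lowest possible layer $i$. When $z$ arrived, two spines $S(u)\ni z$ and $S(u')\not\ni z$ contained all previously accepted elements. Layer $i$ of a spine depends only on layers $0,\dots,i$ of its message, so $u_{\le i}\ne u'_{\le i}$.

All accepted elements in layers $j>i$ arrived before $z$, so they lie in $S(u)\cap S(u')$. By Lemma 9, they occupy at most $\varepsilon_{j-i}4^j$ chains of layer $j$. The unforced accepted elements therefore have weight at most $1+\sum_{j>i}\varepsilon_{j-i}\le3$.

Thus every online algorithm earns at most $7/2$ in expectation. With (8), both ratios are at least $kT/6$.

### 5.3 Parameters

We may assume that $n$ is large, since otherwise $\Lambda=O(1)$. Put
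$$k=\min(r,\lfloor\kappa/20\rfloor),\qquad\rho=\min(r,\sqrt n).$$
Let $T\ge1$ be the largest integer with $k(4^T-1)/3\le\rho$. Then feasible sets have size at most $r$.

We have $4^T\le4\sqrt n$, $w\le\ln^2n$ and $h=O(\log\log n)$. So the number of elements is at most
$$4\sqrt n\cdot n^{0.3}\cdot n^{o(1)}\le n .$$
Pad the instance with useless elements.

If $k=r$, then $kT\ge r\ge\Lambda$. Otherwise $k=\Theta(\kappa)$, and the maximality of $T$ gives
$$2T\ge T+1\ge\log_4(1+\rho/\kappa)=\Omega(\ln(1+r/\kappa)).$$
In both cases $kT=\Omega(\Lambda)$. This proves Theorem 3. ∎

In this instance $\mathrm{OPT}$ is a maximum of nonnegative linear functions of the activity vector. The lower bound therefore holds for XOS functions and monotone norms in the model of [GNS, KMS, LLZ].

The instance makes at most $r\ln^2n$ probes. So with at most $q$ probes, where $\ln^4n\le q\le n$, the worst-case gap is $\Theta(\log n\log q/\log\log n)$ for XOS functions, norms and subadditive functions alike.

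## 6. An adversary who sees the future

*Proof of Theorem 4.* In any order, the greedy algorithm for $\mathcal H$ ends with a maximal member of $\{S\in\mathcal H:S\subseteq X\}$. Let $\gamma(\mathcal H)$ be the expectation of the least value of $f$ on these maximal members. Let $\Gamma$ be the maximum of $\gamma(\mathcal H)$ over nonempty downward-closed $\mathcal H\subseteq\mathcal F$. We bound $\mathbb E\,\mathrm{OPT}(X)$ in terms of $\Gamma$.

**Single items.** Put $V_i=v(i,X_i)$ and $\rho=\mathbb E\max_iV_i$. We may assume $\rho>0$. Let $\mathcal H$ consist of $\emptyset$ and the single items with $v\ge\rho/2$, and let $p$ be the probability that $X$ contains such an item. The usual threshold argument gives
$$\Gamma\ge p\,\frac\rho2+(1-p)\sum_i\mathbb E\Big(V_i-\frac\rho2\Big)_+\ge\frac\rho2 .$$
Now delete from $\mathcal F$ all sets containing an item with $v>2\rho$. By Lemma 7, this lowers $\mathbb E\,\mathrm{OPT}(X)$ by at most $2\rho$. Afterwards $f\le2\rho n$.

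**Pruning.** For $S\in\mathcal H$, let $C_{\mathcal H}(S)$ be the set of items $z\notin S$ with $S\cup\{z\}\in\mathcal H$. For a set $C$ of items, write $\mu(C)=\mathbb E|X\cap C|$. Put $b(S)=(|S|+2)\ln n$. Then
$$\sum_S\Pr[S\subseteq X]\,e^{-b(S)}\le n^{-2}\sum_{I\subseteq[n]}n^{-|I|}\le\frac e{n^2}.\tag{9}$$
The items in $C_{\mathcal H}(S)$ use only elements outside $S$. So $X\cap C_{\mathcal H}(S)$ is independent of the event $S\subseteq X$.

Call $S$ *cheap* if $f(S)<3\Gamma$. Start with $\mathcal H=\mathcal F$. While some cheap $S\in\mathcal H$ has $\mu(C_{\mathcal H}(S))<b(S)$, record $S$ with the container $C(S):=C_{\mathcal H}(S)$, and delete $S$ and all its supersets from $\mathcal H$.

Suppose the process stops with $\mathcal H$ nonempty. For each cheap $S\in\mathcal H$, the set $X$ misses $C_{\mathcal H}(S)$ with probability at most $e^{-b(S)}$. By (9), with probability at least $1-e/n^2$ no maximal member inside $X$ is cheap. Then $\gamma(\mathcal H)>\Gamma$, a contradiction. So every set is deleted.

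**Peeling.** For each recorded $S$, the exponential moment bound gives
$$\Pr\big[|X\cap C(S)|\ge e\,b(S)\big]\le e^{(e-1)b(S)-e\,b(S)}=e^{-b(S)} .$$
By (9), with probability at least $1-e/n^2$ every recorded $S\subseteq X$ has $|X\cap C(S)|<e\,b(S)$. Assume this event.

Let $W\subseteq X$ be feasible, and let $S\subseteq W$ be the recorded set whose deletion removed $W$. Just before that deletion, $W$ belonged to the downward-closed family $\mathcal H$. Hence $W\setminus S\subseteq C(S)$, and
$$|W|\le|S|+e\,b(S)\le4(|S|+2)\ln n .$$
So if $|W|\ge16\ln n$, then $W$ has a cheap subset of size at least $|W|/(8\ln n)$.

Remove such subsets repeatedly. This splits any feasible $W\subseteq X$ into at most $8\ln n\ln r$ cheap sets and at most $16\ln n$ single items. Adding the contributions of the exceptional event and of the large items, the original instance satisfies
$$\mathbb E\,\mathrm{OPT}(X)\le24\,\Gamma\ln n\ln r+32\rho\ln n+\frac{2e\rho}n+2\rho=O(\log n\log2r)\,\Gamma .\qquad∎$$

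## 7. What remains open

Our results are information-theoretic, and we make no claim about running time. We do not know whether the extra factor $\log\log n$ in Theorem 4 is necessary. For random arrival order, the optimal ratio for additive objectives is $\Theta(\log n)$ [RS26, Z]. We do not determine whether subadditive objectives attain that ratio as well.

## References

- [A+] H. Abdi, K. Banihashem, M. Hajiaghayi, Z. Huang, D. Mittal, S. Singla. As easy as rank one: optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869.
- [AKW] P. Azar, R. Kleinberg, S. M. Weinberg. Prophet inequalities with limited information. SODA 2014.
- [BMS] J. Balogh, R. Morris, W. Samotij. Independent sets in hypergraphs. J. Amer. Math. Soc., 2015.
- [BR] K. Bhawalkar, T. Roughgarden. Welfare guarantees for combinatorial auctions with item bidding. SODA 2011.
- [CC] J. Correa, A. Cristi. A constant factor prophet inequality for online combinatorial auctions. STOC 2023.
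- [CD] S. Chawla, T. Dang. A constant-factor single-sample prophet inequality for subadditive valuations. arXiv:2611.31685.
- [F] U. Feige. On maximizing welfare when utility functions are subadditive. SIAM J. Comput., 2009.
- [GNS] A. Gupta, V. Nagarajan, S. Singla. Adaptivity gaps for stochastic probing: submodular and XOS functions. SODA 2017.
- [KMPS] T. Kesselheim, M. Molinaro, K. Patton, S. Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616.
- [KMS] T. Kesselheim, M. Molinaro, S. Singla. Supermodular approximation of norms and applications. STOC 2024.
- [LLZ] J. Li, Y. Liu, Y. Zhang. Adaptivity gaps for stochastic probing with subadditive functions. arXiv:2504.15547.
- [R] A. Rubinstein. Beyond matroids: secretary problem and prophet inequality with general constraints. STOC 2016.
- [RS17] A. Rubinstein, S. Singla. Combinatorial prophet inequalities. SODA 2017.
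- [RS26] A. Rubinstein, S. Singla. Secretary, prophet, and stochastic probing via big-decisions-first. arXiv:2604.00437.
- [RWW] A. Rubinstein, J. Z. Wang, S. M. Weinberg. Optimal single-choice prophet inequalities from samples. ITCS 2020.
- [ST] D. Saxton, A. Thomason. Hypergraph containers. Invent. Math., 2015.
- [Z] H. Zhang. Tight bounds for downward-closed prophet and secretary problems. arXiv:2611.16880.
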